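# A method of axial sources for bounding the complete frequency spectrum of eccentrically layered spherical cavity resonators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A method is developed that bounds every eigenfrequency of a perfectly conducting spherical cavity containing an off-centre dielectric sphere. All modes with nonzero azimuthal index are shown to be hybrid, so decoupled TE and TM potentials describe only a vanishing fraction of the spectrum. For each azimuthal index we build a Hermitian matrix of order $2N$ from sources on the symmetry axis. Its inertia gives guaranteed, correctly numbered bounds on the levels. The error decays with a convergence factor of at most $e^{-2\mu(q)}$, where $\mu$ is the Grötzsch modulus and $q$ depends only on the geometry. For the customary multipole matrix of the same order the factor is exactly $q^2$, which is always larger. As the gap $h$ between the spheres closes, the asymptotic number of unknowns per digit grows at most as $\log(1/h)$ instead of $h^{-1/2}$. An explicit two-sided enclosure is also obtained.

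## 1. Introduction

Metallic cavities loaded with dielectric bodies serve as filters, as tools for measuring material constants, and as laboratory models of wave chaos. The last application is particularly demanding, since level statistics are distorted by missing or spurious resonances. The sphere with an eccentric spherical insert is one of the simplest resonators for which separation of variables fails.

Eremenko, Tarasov and Volovichev [1] treated this resonator by two Debye-type potentials obeying uncoupled perturbed Helmholtz equations. They concluded that TM oscillations survive only for azimuthal index $m=0$, whereas TE oscillations may have any $m$. Hybrid modes lie outside their method, and they give no error estimate. An older approach matches multipole series about the two centres through addition theorems and truncates the resulting determinant; see [2] for a conducting insert and [3] for a dielectric one. Convergence of such truncations has been proved for scalar scattering by discs [4] and, recently, by spheres [5]. Those results are asymptotic upper bounds on the error and do not concern eigenvalues. Certified Maxwell eigenvalues can be obtained with finite elements [6], at rates algebraic in the mesh size.

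In this paper we treat all modes and improve on the multipole rate itself. Let $R$ be the cavity radius, $a$ the insert radius and $d$ the distance between the centres. Define $q\in(0,1)$ and $\mu(q)$ by

$$
q+\frac1q=\frac{R^2-a^2-d^2}{ad},\qquad \mu(q)=\frac\pi2\,\frac{\mathbf K(\sqrt{1-q^2})}{\mathbf K(q)}, \tag{1}
$$

where $\mathbf K$ is the complete elliptic integral as a function of its modulus. For each $m$ we construct a Hermitian matrix of order $2N$ that yields a guaranteed bound $\tilde k_j$ on each eigenfrequency $k_j$, with

$$
\limsup_{N\to\infty}|\tilde k_j-k_j|^{1/N}\le e^{-2\mu(q)}<q^2 . \tag{2}
$$

We also prove that $q^2$ is the exact convergence factor of the multipole matrix of the same order. Both facts follow from locating the singularities of the analytically continued eigenmodes. The same analysis shows that neither pure TM nor pure TE modes exist for $m\neq0$, which corrects the second conclusion of [1].

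Several ingredients are borrowed. Axial and image sources are established numerical devices [7–9], and the link between convergence and the singularities of continued fields is well known [10, 11]. A reflection principle for the Helmholtz equation across a sphere appears in [12]. Our bounds belong to the method of intermediate problems [13], and the level count is in the spirit of [14]. The sources are placed by classical rational approximation [15, 16]. To our knowledge, Results 1–5 below are new.

## 2. Statement of the problem and basic equations

The resonator is the ball $\Omega=\{|\mathbf x|<R\}$. The insert is $B=\{|\mathbf x'|<a\}$, where $\mathbf x'=\mathbf x-d\mathbf e_z$ and $0<d<R-a$. Both media are lossless and non-magnetic. After rescaling $k=\omega/c$, the permittivity $\varepsilon(\mathbf x)$ equals $1$ outside $B$ and $\varepsilon=n^2\neq1$ inside, with $n>0$. The modes solve

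$$
\operatorname{rot}\mathbf E=ik\mathbf H,\qquad \operatorname{rot}\mathbf H=-ik\varepsilon(\mathbf x)\mathbf E,\qquad \mathbf E_{\tan}|_{\partial\Omega}=0 .
$$

Let $\chi$ be the indicator of $B$, and put $\tau=1-1/\varepsilon$ and $s=\operatorname{sgn}(\varepsilon-1)$. The squared eigenfrequencies are the eigenvalues of the form

$$
\mathfrak a(\mathbf H)=\|\operatorname{rot}\mathbf H\|^2-\tau\|\chi\operatorname{rot}\mathbf H\|^2 . \tag{3}
$$

Its domain consists of the divergence-free fields with square-integrable curl and zero normal component at the wall. This space is compactly embedded in $L^2$, so the min–max principle applies. We normalize modes by $\|\mathbf H\|=1$; the electric energy then also equals $1$.

The problem splits into sectors whose cylindrical components are proportional to $e^{im\varphi}$. The sectors $\pm m$ are mirror images. We therefore fix $m\ge0$, put $l_0=\max(m,1)$, and list the frequencies in this sector as $k_1\le k_2\le\cdots$, with multiplicity.

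With $\mathbf X_{lm}$ the normalized vector spherical harmonics, the regular vacuum waves are

$$
\Phi^j_{1l}=j_l(kr)\mathbf X_{lm},\qquad \Phi^j_{2l}=k^{-1}\operatorname{rot}\Phi^j_{1l},\qquad l\ge l_0 .
$$

The waves $\Phi^y$ are defined in the same way with the Neumann function $y_l$. We write $\alpha=(p,l)$, where $p=1$ stands for TE and $p=2$ for TM. The plane-wave representation is

$$
\Phi^j_\alpha(\mathbf x)=\frac1{4\pi}\int_{S^2}e^{ik\mathbf n\cdot\mathbf x}\mathbf A_\alpha(\mathbf n)\,d\mathbf n,\qquad \mathbf A_{1l}=i^{-l}\mathbf X_{lm},\quad \mathbf A_{2l}=i\mathbf n\times\mathbf A_{1l}. \tag{4}
$$

We also put $\omega_1=1$, $\omega_2=1/\varepsilon$ and $\Lambda^j(x)=(xj_l(x))'/j_l(x)$. The functions $\Lambda^y$ and $\Lambda^h$ are defined likewise, with $h_l=h_l^{(1)}$.

Two points of the axis play a special role:

$$
z_-=d+aq,\qquad z_+=d+a/q .
$$

By (1), $z_-z_+=R^2$, so these points are mutually inverse with respect to both spheres.

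## 3. Axial representation of the eigenmodes

### 3.1 Traces on the axis

For a scalar $u\propto e^{im\varphi}$ define its *trace*

$$
[u](z)=\lim_{\varrho\to0}\varrho^{-m}e^{-im\varphi}u,
$$

where $\varrho$ is the distance from the axis. Introduce the entire functions

$$
\hat j_l(x)=\frac{(2l+1)!!\,j_l(x)}{x^l},\qquad \hat h_l(x)=\frac{i\,x^{l+1}h_l(x)}{(2l-1)!!},
$$

both equal to $1$ at $x=0$. Expand a regular or an outgoing solution of the Helmholtz equation about an axial point $z_0$. With $\zeta=z-z_0$, this gives, respectively,

$$
\zeta^m[u]=\sum u_l\,\zeta^l\hat j_l(k\zeta),\qquad \zeta^m[u]=\sum u_l\,\zeta^{-l-1}\hat h_l(k\zeta). \tag{5}
$$

The outgoing trace is taken at large positive $\zeta$. The number $u_l$ is the coefficient of $r^l\hat j_lY_{lm}$, or of $r^{-l-1}\hat h_lY_{lm}$, multiplied by

$$
\gamma_l=\frac{(-1)^m}{2^mm!}\left[\frac{2l+1}{4\pi}\frac{(l+m)!}{(l-m)!}\right]^{1/2}.
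$$

The series (5) define holomorphic functions of complex $\zeta$ near $0$ and for large $|\zeta|$, respectively.

Call a sequence $\sigma_l$ a *symbol* if, for every $\phi<\pi/2$, it is interpolated at large $l$ by a function that is holomorphic in a sector $|\arg(l-l_1)|\le\phi$ and is asymptotic there to $Cl^\nu$, with $C\ne0$. Products, quotients and square roots of symbols are symbols, and $\gamma_l$ is one. In the Appendix we show that in such sectors

$$
\begin{aligned}
&\hat j_l=1+O(l^{-1}), &&\Lambda^j(x)=l+1-\frac{x^2}{2l+3}+O(l^{-2}),\\
&\hat h_l=1+O(l^{-1}), &&\Lambda^h(x)=-l+O(l^{-1}).
\end{aligned} \tag{6}
$$

We also prove there the following statement.

**Continuation lemma.** *Let $D\subset\mathbb C$ be open and star-shaped about $0$. Let $b>0$, $\kappa\ge0$, let $\sigma$ be a symbol, and let $u_l$ grow at most geometrically. The following are equivalent:*

1. *$\sum u_l\zeta^l$ extends holomorphically to $D$;*
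2. *$\sum\sigma_lu_l\zeta^l\hat j_l(\kappa\zeta)$ extends to $D$;*
3. *$\sum\sigma_lu_lb^{2l+1}\zeta^{-l-1}\hat h_l(\kappa\zeta)$ extends to $\{b^2/\zeta:\zeta\in D,\ \zeta\neq0\}$.*

*If the symbol estimates are uniform in a parameter, so are the local bounds on the extensions.*

Finitely many terms of these series never affect the conclusion.

We say that a Maxwell field $\mathbf E$ in a homogeneous medium *extends* to a complex domain if the traces of $E_z$ and $\mathbf x\cdot\mathbf E$, and those of the same two components of $\operatorname{rot}\mathbf E$, extend holomorphically to it. Since $\mathbf x\cdot\mathbf E=\mathbf x'\cdot\mathbf E+dE_z$, this notion does not depend on the choice of centre.

For the domains in the lemma, it is equivalent to extension of the traces of the Debye potentials about the relevant centre. To see this, write

$$
\mathbf E=\mathbf x'\times\nabla\psi_1+\operatorname{rot}(\mathbf x'\times\nabla\psi_2).
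$$

Then $\mathbf x'\cdot\operatorname{rot}\mathbf E$ and $\mathbf x'\cdot\mathbf E$ are obtained from $\psi_1$ and $\psi_2$ by multiplying the coefficients by the symbol $-l(l+1)$. Moreover,

$$
[E_z]=im[\psi_1]-k^2\zeta[\psi_2]-\partial_\zeta(\zeta\partial_\zeta+m+1)[\psi_2],
$$

with a similar formula for $\operatorname{rot}\mathbf E$. Inside $B$, replace $k$ by $nk$.

### 3.2 Reflection at the two spheres

Write an eigenmode as $\mathbf E=\mathbf F+\mathbf S$. Here $\mathbf S$ is the outgoing field radiated in free space by the polarization $(\varepsilon-1)\chi\mathbf E$, so that $\mathbf F$ solves the vacuum equations throughout $\Omega$.

Let $F_l$, $S_l$, $E_l$ be the coefficients (5) of $\psi_p$ for $\mathbf F$, $\mathbf S$ and $\mathbf E|_B$ about the centre of $B$. Continuity of the tangential fields gives, for large $l$,

$$
\begin{aligned}
S_l&=a^{2l+1}\frac{\hat j_l(ka)}{\hat h_l(ka)}\cdot\frac{\Lambda^j(ka)-\omega_p\Lambda^j(nka)}{\omega_p\Lambda^j(nka)-\Lambda^h(ka)}\,F_l,\\
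E_l&=\omega_p\frac{\hat j_l(ka)}{\hat j_l(nka)}\cdot\frac{\Lambda^j(ka)-\Lambda^h(ka)}{\omega_p\Lambda^j(nka)-\Lambda^h(ka)}\,F_l .
\end{aligned} \tag{7}
$$

For the coefficients about the cavity centre, the wall condition gives

$$
S_l^0=-R^{2l+1}\frac{\hat j_l(kR)}{\hat h_l(kR)}\left(\frac{\Lambda^j(kR)}{\Lambda^h(kR)}\right)^{p-1}F_l^0 . \tag{8}
$$

By (6), all the fractions in (7) and (8) are symbols. In particular, the last fraction in $S_l$ is asymptotic to $(\varepsilon-1)(ka)^2/4l^2$ for $p=1$, and to $(\varepsilon-1)/(\varepsilon+1)$ for $p=2$.

Put $I_a(z)=d+a^2/(z-d)$ and $I_R(z)=R^2/z$. The lemma yields two rules.

- **(A)** If $D$ is star-shaped about $d$, then $\mathbf F$ extends to $D$ if and only if $\mathbf E|_B$ does, and if and only if $\mathbf S$ extends to $I_a(D\setminus\{d\})$.
- **(B)** If $D$ is star-shaped about $0$, then $\mathbf F$ extends to $D$ if and only if $\mathbf S$ extends to $I_R(D\setminus\{0\})$.

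### 3.3 Location of the singularities

The double reflection

$$
g(z)=I_a(I_R(z))=d+\frac{a^2z}{R^2-dz}
$$

has fixed points $z_\pm$. It maps the disc $|z|\le R$ into itself, with $|g'|\le\lambda:=a^2/(R-d)^2<1$ there. It also maps $J=[0,z_-]$ into itself, and $g(z)>z$ for $0\le z<z_-$.

Let $J_\delta$ be the set of points of the closed disc within distance $\delta$ of $J$. This set is convex, contains $0$ and $d$, and satisfies $g(J_\delta)\subset J_{\lambda\delta}$.

Suppose $\mathbf S$ extends to $\mathbb C\setminus J_\delta$, as it does for large $\delta$. By (B), $\mathbf F$ extends to the complement of $I_R(J_\delta\setminus\{0\})$. Apply (A) to the largest subset of this complement that is star-shaped about $d$. It follows that $\mathbf S$ extends off the union of the segments $[d,g(z)]$, $z\in J_\delta$. These segments lie in $J_{\lambda\delta}$. By iteration, $\mathbf S$ extends to $\mathbb C\setminus J$. Hence $\mathbf F$ and $\mathbf E|_B$ extend to $\mathbb C\setminus[z_+,\infty)$.

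We next show that the slit cannot be shortened. Let $z_*$ be the least number in $[d,z_-]$ such that $\mathbf S$ extends to $\mathbb C\setminus[0,z_*]$. If the slit could be shortened, (B) would give $z_*<z_-$.

By (A), $\mathbf F$ then extends off the rays $(-\infty,I_a(0)]$ and $[I_a(z_*),\infty)$, the second being absent if $z_*=d$. This domain has connected intersection with $\mathbb C\setminus[z_+,\infty)$, so the two extensions agree and the first ray can be dropped. If $z_*>d$, rule (B) now extends $\mathbf S$ off $[0,g^{-1}(z_*)]$. This contradicts minimality, because $g^{-1}(z_*)<z_*$.

Thus $z_*=d$, and the traces of $\mathbf F$ are entire. By (A) and (B), the traces of $\mathbf S$ are holomorphic both off $\{d\}$ and off $\{0\}$, so they are entire too. The orthogonality relation (A1) of the Appendix then forces $\mathbf S=0$ outside $B$.

By (7) and (8), $\mathbf F$ is now a finite multipole sum about both centres. By (4), this requires $\mathbf A=e^{-ikdn_z}\mathbf A'$ with polynomial amplitudes $\mathbf A$ and $\mathbf A'$. Since $e^{-ikd\cos\vartheta}$ is not a ratio of trigonometric polynomials, $\mathbf F=0$. The mode therefore vanishes outside $B$, and by the matching conditions also inside, which is absurd.

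**Result 1.** *For every eigenmode, $\mathbf E|_B$ extends to $\mathbb C\setminus[z_+,\infty)$. It does not extend to $\mathbb C\setminus[z_1,\infty)$ for any $z_1>z_+$.*

## 4. Hybridization of TM and TE oscillation modes

As in [1], a mode is called TE if $\mathbf x\cdot\mathbf E\equiv0$ and TM if $\mathbf x\cdot\mathbf H\equiv0$. Let $m\ne0$. A divergence-free field $\mathbf V$ with $V_r=0$ has $V_\vartheta=-V_z/\sin\vartheta$, and the divergence condition then gives

$$
\mathbf V=(im)^{-1}\,\mathbf x\times\nabla V_z . \tag{9}
$$

By Result 1, the multipole series of $E_z$ in $B$ for a TE mode, or of $H_z$ for a TM mode, therefore cannot converge in all of space. Let $\mathbf n$ denote the normal to $\partial B$.

**TE modes.** The jump of $\mathbf E$ across $\partial B$ is normal and is orthogonal to $\mathbf x$. Since $\mathbf x\cdot\mathbf n\ne0$ almost everywhere, $E_n$ is continuous. So is $\varepsilon E_n$, and hence $E_n=0$. From $0=\mathbf x\cdot\mathbf E=aE_n+dE_z$ we get $E_z=0$ on $\partial B$. As $j_l(nka)\ne0$ for large $l$, the series for $E_z$ in $B$ terminates. This is a contradiction.

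**TM modes.** The field $\mathbf H$ is continuous. The jump $\mathbf h$ of $\partial_n\mathbf H$ is orthogonal to $\mathbf n$ because $\operatorname{div}\mathbf H=0$, and to $\mathbf x$ because $\mathbf x\cdot\mathbf H=0$. Thus $\mathbf h$ is azimuthal. The jump of $\operatorname{rot}\mathbf H$ equals $\mathbf n\times\mathbf h$ and is a nonzero multiple of $\mathbf E_{\tan}$. Hence $E_\varphi=0$ on $\partial B$.

Since $(\operatorname{rot}\mathbf H)_\varphi=-(r\sin\vartheta)^{-1}\partial_r(rH_z)$, the interior field satisfies

$$
(r'\partial_{r'}+1+d\,\partial_z)H_z=0\quad\text{on }\partial B,\qquad r'=|\mathbf x'|.
$$

Insert $H_z=\sum c_lj_l(nkr')Y_{lm}$ and use

$$
\partial_z(j_lY_{lm})=nk\,(\eta_lj_{l-1}Y_{l-1,m}-\eta_{l+1}j_{l+1}Y_{l+1,m}),\qquad \eta_l^2=\frac{l^2-m^2}{4l^2-1}.
$$

For large $l$ this gives $\Lambda^j(nka)c_l+nkd(\eta_{l+1}c_{l+1}-\eta_lc_{l-1})=0$. In terms of $b_l=c_lj_l(nka)$, the recurrence reads

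$$
b_{l+1}+(a/d+o(1))\,b_l+o(1)\,b_{l-1}=0 .
$$

By Poincaré's theorem [17], either $b_l$ vanishes eventually, or $b_{l+1}/b_l$ tends to one of the characteristic roots $0$ and $-a/d$. In the first two cases the series converges everywhere, which is excluded.

In the last case, the trace coefficients $u_l=\gamma_lb_la^{-l}/\hat j_l(nka)$ satisfy $u_l/u_{l+1}\to-d$. Fabry's ratio theorem [18] says that such a limit is a singular point of $\sum u_l\zeta^l$. But by Result 1 and the lemma, this series extends to $\mathbb C\setminus[a/q,\infty)$. This is again a contradiction.

**Result 2.** *Every eigenmode with $m\neq0$ is hybrid: neither $\mathbf x\cdot\mathbf E$ nor $\mathbf x\cdot\mathbf H$ vanishes identically.*

The form (3) is comparable to that of the empty cavity. The sector $m=0$ therefore contains $O(k^2)$ levels below $k$, out of a total of order $k^3$. Pure TE and TM modes thus make up a fraction $O(1/k)$ of the spectrum.

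## 5. Matrix representation of the spectral problem

### 5.1 The effective medium

Fix $k>0$. The fields

$$
\phi_\alpha=\chi\,\Phi^j_\alpha(\mathbf x')/\rho_\alpha,\qquad \rho_\alpha=\|\chi\,\Phi^j_\alpha(\mathbf x')\|,
$$

are orthonormal. A polarization $\mathbf P$ in $B$ radiates only through its *moments* $\hat P_\alpha=(\mathbf P,\phi_\alpha)$. We approximate by requiring $\hat P$ to lie in a finite-dimensional subspace $\mathcal C\subset\ell^2$.

Let $\Pi=\Pi(k)$ be the orthogonal projector onto $\{\sum c_\alpha\phi_\alpha:c\perp\mathcal C\}$, and put $Q=\chi-\Pi$. The restricted medium has the nonlocal permittivity $1+(\varepsilon-1)Q$ and the form

$$
\tilde{\mathfrak a}(\mathbf H)=\|\operatorname{rot}\mathbf H\|^2-\tau\|Q\operatorname{rot}\mathbf H\|^2=\mathfrak a(\mathbf H)+\tau\|\Pi\operatorname{rot}\mathbf H\|^2 . \tag{10}
$$

Denote its eigenfrequencies by $\lambda_j(k)$. By min–max, $\lambda_j(k)$ lies between $k_j$ and the $j$th frequency of the empty cavity. In particular, $s(\lambda_j(k)-k_j)\ge0$.

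Let $\mathcal N(k)$ count the $j$ with $\lambda_j(k)<k$ if $\varepsilon>1$, and those with $\lambda_j(k)\le k$ if $\varepsilon<1$. With the same convention, let $\mathcal N_0(k)$ count the levels of the empty cavity and $\mathcal N_c(k)$ those of the concentric one ($d=0$). These last two problems separate into ordinary radial equations.

### 5.2 Counting the levels

Define diagonal matrices $v$, $w$ and the unitary translation matrix $U$ by

$$
v_\alpha=\frac{y_l(ka)}{j_l(ka)}\,\frac{\Lambda^y(ka)-\omega_p\Lambda^j(nka)}{\Lambda^j(ka)-\omega_p\Lambda^j(nka)},\qquad
w_\alpha=\frac{y_l(kR)}{j_l(kR)}\left(\frac{\Lambda^y(kR)}{\Lambda^j(kR)}\right)^{p-1},
$$

$$
U_{\beta\alpha}=\int_{S^2}\overline{\mathbf A_\beta}\cdot\mathbf A_\alpha\,e^{-ikdn_z}\,d\mathbf n .
$$

Call $k$ *admissible* if all $v_\alpha$ and $w_\alpha$ are finite. By (6), only a discrete set is excluded. Let the columns of $C$ be a basis of $\mathcal C$, and let $\rho=\operatorname{diag}(\rho_\alpha)$. The secular matrix is the Hermitian matrix

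$$
\mathsf M(k)=C^*\rho\,(v-U^*wU)\,\rho\,C . \tag{11}
$$

Write $\operatorname{neg}$ for the number of negative eigenvalues of a matrix or a form.

Let $G$ be the inverse of $\operatorname{rot}\operatorname{rot}-k^2$ in the empty cavity, with $k$ admissible. The operator $1+k^2G$ is the projector onto divergence-free fields plus a compact operator. Hence the spectrum of $\mathcal K=Q(1+k^2G)Q$ on $\operatorname{Ran}Q$ is discrete outside $[0,1]$. Note that $1/\tau\notin[0,1]$.

Replace $\tau$ in the middle expression of (10) by a parameter $t$ running from $0$ to $\tau$. The eigenvalues form monotone analytic branches [19]. A branch passes through $k^2$ exactly when $1/t$ is an eigenvalue of $\mathcal K$, and the multiplicities agree. This is the Birman–Schwinger principle. Since $\tau^{-1}-1=(\varepsilon-1)^{-1}$, it gives

$$
\mathcal N=\mathcal N_0+s\operatorname{neg}\Big(s\big[(\varepsilon-1)^{-1}-k^2G\big]\Big|_{\operatorname{Ran}Q}\Big). \tag{12}
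$$

Let $G_f$ be the free Green dyadic built from $\cos(kr)/4\pi r$. Outside a ball containing the source, the standard expansion [20] reads

$$
G_f\mathbf P=-k\sum_\alpha(\mathbf P,\Phi^j_\alpha)\Phi^y_\alpha .
$$

The wall condition therefore gives

$$
G\mathbf P=G_f\mathbf P+k\sum_\beta w_\beta\,(\mathbf P,\Phi^j_\beta(\mathbf x))\,\Phi^j_\beta(\mathbf x).
$$

On $L^2(B)$ this series converges in norm, with terms of order $((a+d)/R)^{2l}$ up to powers of $l$. Put $\mathcal L=(\varepsilon-1)^{-1}-k^2\chi G_f\chi$. Up to a translation, this operator does not depend on $d$. By (4), the bracket in (12) is the form

$$
(\mathcal L\mathbf P,\mathbf P)-k^3\hat P^*\rho\,U^*wU\rho\,\hat P . \tag{13}
$$

By the definition of $v_\alpha$, the exterior field $\Phi^y_\alpha(\mathbf x')-v_\alpha\Phi^j_\alpha(\mathbf x')$ matches a regular interior solution. Call the resulting field $\mathbf e_\alpha$, and put $\mathbf P_\alpha=(\varepsilon-1)\chi\mathbf e_\alpha$.

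The difference $\mathbf e_\alpha-k^2G_f\mathbf P_\alpha$ solves the vacuum equations in all of space, so its $\Phi^y$ terms must cancel. Therefore $(\mathbf P_\alpha,\Phi^j_\beta(\mathbf x'))=-k^{-3}\delta_{\alpha\beta}$, and the difference equals $-v_\alpha\Phi^j_\alpha(\mathbf x')$. For $\mathbf u_\alpha=-k^3\rho_\alpha\mathbf P_\alpha$ these facts become

$$
(\mathbf u_\alpha,\phi_\beta)=\delta_{\alpha\beta},\qquad \mathcal L\mathbf u_\alpha=k^3\rho_\alpha^2v_\alpha\phi_\alpha .
$$

The $\mathbf u_\alpha$ are mutually orthogonal, and $\|\mathbf u_\alpha\|\to1$ by (6). Every $\mathbf P\in\operatorname{Ran}Q$ is thus uniquely of the form $\mathbf P_0+\sum c_\alpha\mathbf u_\alpha$, with $\hat P_0=0$ and $c\in\mathcal C$. In these variables (13) splits as

$$
(\mathcal L\mathbf P_0,\mathbf P_0)+k^3c^*\rho(v-U^*wU)\rho\,c . \tag{14}
$$

The first term depends on neither $d$ nor $\mathcal C$. We eliminate its contribution to (12) by repeating the calculation with $d=0$ and $\mathcal C=\ell^2$.

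**Result 3.** *For every admissible $k$,*

$$
\mathcal N(k)=\mathcal N_c(k)+s\big[\operatorname{neg}(s\mathsf M(k))-\operatorname{neg}(s(v-w))\big], \tag{15}
$$

*and all terms are finite. Define, over admissible $k$,*

$$
\tilde k_j=\inf\{k:\mathcal N(k)\ge j\}\ \ (\varepsilon>1),\qquad \tilde k_j=\sup\{k:\mathcal N(k)<j\}\ \ (\varepsilon<1).
$$

*Then $\tilde k_j\ge k_j$ if $\varepsilon>1$, and $\tilde k_j\le k_j$ if $\varepsilon<1$.*

Any single value of $k$ that meets the counting condition is already a guaranteed bound on $k_j$.

Since $\Pi(k)$ is norm-continuous, $\lambda_j(\tilde k_j)=\tilde k_j$. Moreover, the first form in (14) is nondegenerate. Indeed, a null vector solves the interior equations, so it is a combination of the $\mathbf u_\alpha$ with zero moments and must vanish. An admissible $\tilde k_j$ is therefore a root of $\det\mathsf M$.

## 6. Accuracy of the method

### 6.1 An explicit two-sided enclosure

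Suppose that $\mathcal C$ contains all sequences supported on $l\le L$. Let $\Pi_L$ project onto the fields in $B$ composed of vector harmonics of degree above $L$. Let $k_j^L$ be the eigenfrequencies of $\mathfrak a_L=\mathfrak a+\tau\|\Pi_L\operatorname{rot}\mathbf H\|^2$. Since $\Pi\le\Pi_L$, the number $\tilde k_j$ lies between $k_j$ and $k_j^L$.

Take a normalized mode of $\mathfrak a$ or $\mathfrak a_L$ with frequency $k$. Choose $b\in(a,R-d]$, and suppose $k\max(na,b)\le Z\le L+1$. In the ball $|\mathbf x'|<b$, each harmonic with $l>L$ solves a radial problem. Its permittivity $\varepsilon(r)$ is the true one for $\mathfrak a$ and equals $1$ for $\mathfrak a_L$.

For a TM harmonic, $\mathbf H=u(r)\mathbf X_{lm}/r$ and $(u'/\varepsilon)'=(\ell^2/\varepsilon r^2-k^2)u$, where $\ell^2=l(l+1)$. The electric energy within radius $r$ is

$$
\mathcal W(r)=k^{-2}\int_0^r\varepsilon^{-1}\left(|u'|^2+\ell^2|u|^2/r^2\right)dr .
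$$

The magnetic energy $\int_0^r|u|^2dr$ is at most $Z^2\mathcal W/\ell^2$. Multiplying the radial equation by $\bar u$ and integrating, we obtain

$$
k^2(1-Z^2/\ell^2)\,\mathcal W\le\varepsilon^{-1}\operatorname{Re}(\bar uu')\le k^2r\,\mathcal W'/2\ell .
$$

Hence $\mathcal W(a)\le(a/b)^{2(\ell-Z^2/\ell)}\mathcal W(b)$. For a TE harmonic the same argument applies with the two energies exchanged, and the electric energy is then the smaller one. Summing over harmonics, the electric energy in $B$ carried by degrees above $L$ is at most

$$
\theta_L=2\,(a/b)^{2(L+1)-2Z^2/(L+1)} .
$$

For $\varepsilon>1$, test $\mathfrak a_L$ on the span of the first $j$ modes of $\mathfrak a$. If $\mathbf H=\sum c_i\mathbf H_i$, the Cauchy–Schwarz inequality gives

$$
\tau\|\Pi_L\operatorname{rot}\mathbf H\|^2\le\tau\varepsilon^2\sum k_i^2|c_i|^2\,\sum\|\Pi_L\mathbf E_i\|^2\le(\varepsilon-1)\,j\,\theta_L\,\mathfrak a(\mathbf H).
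$$

For $\varepsilon<1$, test $\mathfrak a$ on the first $j$ modes of $\mathfrak a_L$. The same computation gives the factor $1/\varepsilon-1$. In both cases the trial modes have frequencies at most $\tilde k_j$, and min–max yields the following enclosure.

**Result 4.** *If $\mathcal C$ contains all sequences supported on $l\le L$, and $Z=\tilde k_j\max(na,b)\le L+1$, then*

$$
1\le(\tilde k_j/k_j)^{2s}\le1+j\,(\varepsilon^s-1)\,\theta_L . \tag{16}
$$

This bound contains no unknown constant and needs no information on level spacings.

### 6.2 Reduction to approximation in the disc

Fix an eigenfrequency $\kappa$. Let $I\subset(0,\infty)$ be a compact interval whose interior contains $\kappa$ and the corresponding empty-cavity frequencies. For each $j$ with $k_j=\kappa$, the number $\tilde k_j$ lies between $\min_I\lambda_j$ and $\max_I\lambda_j$. It therefore suffices to estimate $\lambda_j(k)$ uniformly for $k\in I$.

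Let $T$ and $\tilde T$ be the compact inverses of the operators defined by $\mathfrak a$ and $\tilde{\mathfrak a}$, and put $\Delta=s(T-\tilde T)$. The variational formula for $(\tilde T\mathbf f,\mathbf f)$ gives

$$
(T\mathbf f,\mathbf f)-(\tilde T\mathbf f,\mathbf f)=\min_{\mathbf V}\big[\mathfrak a(\mathbf V)+\tau\|\mathbf y+\Pi\operatorname{rot}\mathbf V\|^2\big],\qquad \mathbf y=\Pi\operatorname{rot}T\mathbf f .
$$

Taking $\mathbf V=0$ bounds the minimum above by $\tau\|\mathbf y\|^2$. The inequality $\mathfrak a(\mathbf V)\ge\varepsilon^{-1}\|\Pi\operatorname{rot}\mathbf V\|^2$, together with $\varepsilon^{-1}+\tau=1$, bounds it below by $\tau\varepsilon^{-1}\|\mathbf y\|^2$. Thus $\Delta\ge0$ and $(\Delta\mathbf f,\mathbf f)\asymp\|\mathbf y\|^2$.

Consider a sequence of spaces $\mathcal C$ for which $\|\Pi\mathbf E\|\to0$ for every eigenmode, uniformly on $I$. This is verified below for both of our choices. Since $\operatorname{rot}T$ is compact, it follows that $\|\Delta\|\to0$.

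Let $\tilde P$ be the spectral projector of $\tilde T$ for the eigenvalues near $\kappa^{-2}$. For $\mathbf f$ in the $\kappa^{-2}$ eigenspace of $T$ we have $(\tilde T-\kappa^{-2})\mathbf f=-s\Delta\mathbf f$. Hence $\|(1-\tilde P)\mathbf f\|=O(\|\Delta\mathbf f\|)$, and

$$
\big((\tilde T-\kappa^{-2})\tilde P\mathbf f,\tilde P\mathbf f\big)=-s(\Delta\mathbf f,\mathbf f)+O(\|\Delta\mathbf f\|^2).
$$

The remainder is negligible, because $\|\Delta\mathbf f\|^2\le\|\Delta\|(\Delta\mathbf f,\mathbf f)$. Also, $\tilde P$ maps the eigenspace almost isometrically onto $\operatorname{Ran}\tilde P$. Since $\|\Pi\mathbf E\|=\operatorname{dist}(\hat E,\mathcal C)$, we conclude that, uniformly on $I$,

$$
\max_{j:\,k_j=\kappa}|\lambda_j(k)-\kappa|\asymp\max_{\mathbf E}\operatorname{dist}(\hat E,\mathcal C)^2 . \tag{17}
$$

The maximum on the right runs over the normalized modes of frequency $\kappa$.

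It remains to describe the moments. The overlaps in $B$ of the waves $r^l\hat j_l\mathbf X_{lm}$ with two wave numbers, and the overlaps of their curls, are

$$
\int_0^ar^{2l+2}\hat j_l(k'r)\hat j_l(k''r)\,dr=\frac{a^{2l+3}}{2l+3}\big(1+O(l^{-1})\big)\quad\text{and}\quad (l+1)a^{2l+1}\big(1+O(l^{-1})\big).
$$

By (6), these estimates also hold for complex $l$ in sectors. Consequently $\hat E_{pl}=\sigma_{pl}(k)\,a^lE_l$, where $E_l$ is the coefficient in (7) and $\sigma_{pl}(k)$ is a symbol, uniformly on $I$.

By Result 1 and the lemma, the generating functions

$$
f_p(z)=\sum_{l\ge l_0}\hat E_{pl}\,z^{l-l_0}\qquad(p=1,2)
$$

are holomorphic in $\mathbb C\setminus[1/q,\infty)$, with local bounds uniform on $I$. At least one of them has radius of convergence exactly $1/q$.

### 6.3 The multipole basis

Let $\mathcal C$ consist of the sequences supported on $l<l_0+N$. Up to diagonal scaling, (11) is then the usual addition-theorem matrix of order $2N$, with the wall treated exactly.

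The squared distance in (17) is the tail $\sum_p\sum_{l\ge l_0+N}|\hat E_{pl}|^2$. These tails are uniformly comparable for different $k\in I$, because so are the symbols $\sigma_{pl}(k)$. The Cauchy–Hadamard formula now gives

$$
\limsup_{N\to\infty}\ \max_{j:\,k_j=\kappa}|\tilde k_j-\kappa|^{1/N}=q^2 . \tag{18}
$$

### 6.4 The basis of axial sources

The multipole basis makes no use of the fact that $f_p$ is singular only on a ray. Choose instead $t_1,\dots,t_N\in(0,q)$. For each polarization, let $\mathcal C$ be spanned by the sequences $(t_i^{\,l-l_0})_{l\ge l_0}$. By the lemma, such a sequence radiates like a source on the axial segment $[d,d+at_i]$.

We take the Zolotarev points

$$
t_i=\frac{1-\xi_i}{1+\xi_i},\qquad \xi_i=\operatorname{dn}\!\Big(\frac{2i-1}{2N}\mathbf K(\xi'),\,\xi'\Big),\qquad \xi=\frac{1-q}{1+q},\quad \xi'=\sqrt{1-\xi^2}. \tag{19}
$$

Zolotarev's estimate [16] states that

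$$
\prod_{i=1}^N\frac{|x-\xi_i|}{x+\xi_i}\le2\exp\Big(-\frac{\pi^2N}{2\mu(\xi)}\Big)\qquad\text{for }\xi\le x\le1 .
$$

Substitute $x=(1-z)/(1+z)$ and use the identity $\mu(q)\mu(\xi)=\pi^2/2$ [21]. This gives

$$
|\Theta(z)|\le2e^{-N\mu(q)}\ \text{ on }[0,q],\qquad \Theta(z)=\prod_{i=1}^N\frac{z-t_i}{1-t_iz}.
$$

In the Hardy space $H^2$ of the unit disc, our sequences are the functions $1/(1-t_iz)$. They span the orthogonal complement of $\Theta H^2$. The distance from $f_p$ to their span is therefore the $H^2$ norm of

$$
\frac1{2\pi i}\oint_{|\zeta|=1}\frac{f_p(\zeta)\,d\zeta}{\Theta(\zeta)(\zeta-z)} . \tag{20}
$$

Fix $\eta\in(0,1)$. Let $\Gamma$ be the curve around $[0,q]$ on which the harmonic measure of this segment, relative to the slit unit disc, equals $1-\eta$. Since $|\Theta|=1$ on the unit circle, the maximum principle gives $|\Theta|\le2e^{-(1-\eta)N\mu(q)}$ on $\Gamma$.

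Move the contour in (20) outward to $\{\zeta:1/\zeta\in\Gamma\}$. The region swept out avoids $[1/q,\infty)$, and $1/\Theta(\zeta)=\Theta(1/\zeta)$. Hence

$$
\operatorname{dist}(\hat E,\mathcal C)\le C_\eta\,e^{-(1-\eta)N\mu(q)}
$$

uniformly on $I$. Combining this with (17), we arrive at our main conclusion.

**Result 5.** *Let $0<d<R-a$ and $\varepsilon>0$, $\varepsilon\ne1$. For every $m$ and every $j$, the guaranteed bound obtained from the matrix (11) of order $2N$ with the sources (19) satisfies*

$$
\limsup_{N\to\infty}|\tilde k_j-k_j|^{1/N}\le e^{-2\mu(q)} .
$$

*For the multipole matrix of the same order, the convergence factor at every eigenfrequency is exactly $q^2$, in the sense of (18).*

Enlarging $\mathcal C$ can only reduce the distance in (17). One may therefore add the multipoles $l\le L$ to the sources and use (16) together with Result 5.

The inequality $\mu(q)>\log(1/q)$ holds for all $q\in(0,1)$ [21], so the improvement is strict in every geometry. For small $q$, $e^{-2\mu(q)}\sim q^2/16$. When the gap $h=R-a-d$ closes, (1) gives

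$$
\log\frac1q\sim\sqrt{\frac{2Rh}{ad}},\qquad \mu(q)\sim\frac{\pi^2}{\log(R/h)} .
$$

At $q=0.9$, for example, these two exponents are about $0.105$ and $1.14$.

## 7. Concluding remarks

Displacing the insert does not remove the modes with $m\ne0$, but it makes all of them hybrid. Since they form almost the whole spectrum, a complete calculation must keep the two polarizations coupled. The matrix (11) does so, and (15) attaches the correct level number to each bound.

The accuracy is governed by the geometry alone. Every mode is singular at the point $z_+$, which fixes the multipole rate for every contrast and frequency. Because the singularities are confined to a ray, suitably placed axial sources exceed that rate.

The results have limits. They concern one lossless, non-magnetic insert that does not touch the wall. The constants behind Result 5 depend on the geometry and on the level, and we do not claim that its exponent is optimal. The fast rate is proved for the bound $\tilde k_j$; the explicit opposite bound in (16) converges more slowly. The entries of (11) are geometrically convergent series whose summation becomes costlier as the gap closes, so the gain established here is in the order of the matrix. No numerical computations were performed.

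## Appendix. Continuation of multipole series

**Large-order estimates.** The assertions (6) for $\hat j_l$ and $\Lambda^j$ follow from

$$
\hat j_l(x)=\sum_{r\ge0}\frac{(-x^2/4)^r}{r!\,(l+3/2)_r}.
$$

For $\hat h_l$, put $\nu=l+1/2$. The function $\hat h_l(x)=i\pi(x/2)^\nu H^{(1)}_\nu(x)/\Gamma(\nu)$ is holomorphic in $\nu$, with any local branch of $\log x$. The connection formula for $H^{(1)}_\nu$ gives

$$
\hat h_l(x)=\sum_{r\ge0}\frac{(-x^2/4)^r}{r!\,(1-\nu)_r}-\frac{\pi e^{-i\pi\nu}(x/2)^\nu J_\nu(x)}{\Gamma(\nu)\sin\pi\nu}.
$$

Suppose $\operatorname{dist}(\nu,\mathbb Z)\ge1/4$. Then $|(1-\nu)_r|\ge|1-\nu|\,4^{1-r}$ for $r\ge1$, so the sum is $1+O(1/\nu)$. The last term is at most $e^{O(|\nu|)}|\Gamma(\nu)|^{-2}$, which is negligible for $|\arg\nu|\le\phi<\pi/2$. The maximum principle carries the estimate into the discs around the integers. It is locally uniform in $x\ne0$, and Cauchy's formula then gives the estimate for $\Lambda^h$.

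**Generating functions of symbols.** For a symbol $\sigma$, the series $\sum\sigma_lt^l$ extends to $\mathbb C\setminus[1,\infty)$. This is Lindelöf's classical argument [22]. For $|t|<1$ and $0<\arg t<2\pi$, the residue theorem gives

$$
\sum_{l>l_1}\sigma_lt^l=\int\frac{\sigma(l)\,t^l}{e^{2\pi il}-1}\,dl,
$$

where the contour is the boundary of the sector with vertex $l_1+1/2$ and half-angle $\phi$. The integral converges whenever

$$
\log|t|<\tan\phi\cdot\min(\arg t,\,2\pi-\arg t).
$$

Letting $\phi\to\pi/2$ proves the claim. Holomorphic dependence on parameters, and uniformity in them, are preserved.

**Proof of the lemma.** Bessel's equation shows that $[l(l+1)-l'(l'+1)]\,j_lh_{l'}$ is the derivative of a single-valued function. Evaluating the residue for $l=l'$, we obtain

$$
\frac1{2\pi i}\oint\zeta^{l-l'-1}\hat j_l(\kappa\zeta)\hat h_{l'}(\kappa\zeta)\,d\zeta=\delta_{ll'} . \tag{A1}
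$$

Suppose that $u(\zeta)=\sum u_l\zeta^l\hat j_l(\kappa\zeta)$ extends to $D$. By (A1), for small $z$ and large $z$ respectively,

$$
\sum\sigma_lu_lz^l\hat j_l(\kappa'z)=\frac1{2\pi i}\oint u(\zeta)\Big[\sum\sigma_l\hat h_l(\kappa\zeta)\hat j_l(\kappa'z)\Big(\frac z\zeta\Big)^l\Big]\frac{d\zeta}\zeta,
$$

$$
\sum\sigma_lu_l\frac{b^{2l+1}}{z^{l+1}}\hat h_l(\kappa'z)=\frac b{2\pi iz}\oint u(\zeta)\Big[\sum\sigma_l\hat h_l(\kappa\zeta)\hat h_l(\kappa'z)\Big(\frac{b^2}{z\zeta}\Big)^l\Big]\frac{d\zeta}\zeta .
$$

Each bracket is the generating function of a symbol. The first is therefore holomorphic for $\zeta\notin[0,z]$, and the second for $\zeta\notin[0,b^2/z]$. Whenever the relevant segment lies in $D$, we can take a contour in $D$ that surrounds it. This continues the first series to $D$ and the second to the inverse image of $D$.

Conversely, suppose that $u(\zeta)=\sum u_lb^{2l+1}\zeta^{-l-1}\hat h_l(\kappa\zeta)$ extends to the inverse image of $D$. Integration over a large circle gives, for small $z$,

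$$
\sum\sigma_lu_lz^l=\frac1{2\pi ib}\oint u(\zeta)\Big[\sum\sigma_l\hat j_l(\kappa\zeta)\Big(\frac{z\zeta}{b^2}\Big)^l\Big]d\zeta .
$$

The bracket is singular only on the outward ray from $b^2/z$. For $z\in D$ this ray lies in the domain of $u$, so the circle can be indented to avoid it. This continues the power series to $D$.

Since $1/\sigma$ is a symbol, and $\kappa=0$ or $\kappa'=0$ gives a power series, these implications prove all the equivalences. The integral formulas also give the uniform bounds. ∎
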